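\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[A short proof of a vector-valued sparse estimate]
{A short proof of the sparse estimate for\\
vector-valued multisublinear maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sparse estimate of Culiuc, Di Plinio and Ou for the
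$\ell^r$-valued multisublinear maximal function, and hence of their theorem that
sparse bounds pass to $\ell^r$-valued extensions. Earlier proofs rest on the
weak-type Fefferman--Stein inequality. Ours uses neither this inequality nor a
Calder\'on--Zygmund decomposition: we take the principal cubes of the scalar norm
functions and cut each component at a multiple of the norm. The companion estimate
for a product of $m$ maximal functions turns out to require a restriction on the
exponents when $m\geq 3$. We prove it in exactly the range where it is true.
\end{abstract}
\maketitle

\section{Main results}

Fix an integer $m\geq1$ and exponents
\[
0<p_j<r_j\leq\infty,\quad j=1,\ldots,m,\qquad
\frac1r:=\sum_{j=1}^m\frac1{r_j}.
\]
Let $\ff^j=(f^j_1,\ldots,f^j_N)\in L^{p_j}_{\mathrm{loc}}(\R^d;\mathbb C^N)$, and write
\[
F^j:=\|\ff^j\|_{\ell^{r_j}},\qquad \vec\ff=(\ff^1,\ldots,\ff^m),\qquad
\vec F=(F^1,\ldots,F^m).
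\]
Cubes are half-open with sides parallel to the axes, $\ell(Q)$ is the sidelength of
$Q$, and $\av{f}_{p,Q}:=|Q|^{-1/p}\|f\one_Q\|_p$. To a collection $\cT$ of cubes we
attach the maximal function
\[
\M^{\cT}_{\vec p,r}\vec\ff:=
\bigg\|\Big(\sup_{Q\in\cT}\one_Q\prod_{j=1}^m\av{f^j_k}_{p_j,Q}\Big)_{k=1}^N
\bigg\|_{\ell^r}.
\]
We omit $\cT$ when it consists of all cubes, and we omit $r$ for scalar functions.
Thus $\M_1$ is the Hardy--Littlewood maximal operator and $\M_{1,r}$ is that of
Fefferman and Stein \cite{FS}. Implicit constants depend only on $d$, $m$ and the
exponents, never on $N$.

Call a countable collection $\cQ$ of cubes \emph{sparse} when its members contain
pairwise disjoint measurable sets $E_Q\subset Q$ with $|E_Q|>\frac12|Q|$. Integration
over these sets shows that
\begin{equation}\label{trivial}
\Lambda^{\cQ}_{\vec p}(\vec F):=\sum_{Q\in\cQ}|Q|\prod_{j=1}^m\av{F^j}_{p_j,Q}
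\leq 2\int_{\R^d}\M_{\vec p}\vec F\dd x.
\end{equation}
Culiuc, Di Plinio and Ou \cite[Theorem 1]{CDO} discovered that domination by the
forms $\Lambda^{\cQ}_{\vec p}$ extends automatically to sequences of operators.

\begin{theorem}\label{ext:th}
Let $m\geq2$, $p_1,\ldots,p_m\geq1$ and $r=1$. Let $T_1,\ldots,T_N$ be
$(m-1)$-sublinear operators. Suppose that for each $k$ and each tuple $\vec g$ of
bounded, compactly supported scalar functions, some sparse $\cQ$ satisfies
$|\av{T_k(g^1,\ldots,g^{m-1}),g^m}|\leq\Lambda^{\cQ}_{\vec p}(\vec g)$.
Then for each bounded, compactly supported $\vec\ff$, some sparse $\cQ$ satisfies
\[
\sum_{k=1}^N\big|\av{T_k(f^1_k,\ldots,f^{m-1}_k),f^m_k}\big|
\lesssim\Lambda^{\cQ}_{\vec p}(\vec F).
\]
\end{theorem}

As we recall in Subsection \ref{ext:sec}, this follows at once from the second part
of their main result \cite[Theorem 2]{CDO}. The purpose of this note is to give a
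simpler proof of that result, which we state with a necessary correction to its
first part.

\begin{theorem}\label{main:th}
Let $\vec p$, $r_1,\ldots,r_m$, $r$ and $\vec\ff$ be as at the beginning of this
section.

\smallskip\noindent
\emph{1.} Let $1\leq p_j<q_j<\infty$ for all $j$, and assume that
\begin{equation}\label{range}
\sum_{j\neq i}\frac1{q_j}\leq1,\qquad i=1,\ldots,m.
\end{equation}
Then, for some sparse collection $\cQ$,
\begin{equation}\label{main1}
\int_{\R^d}\prod_{j=1}^m\M_{p_j,r_j}\ff^j\dd x\lesssim\Lambda^{\cQ}_{\vec q}(\vec F).
\end{equation}
If \eqref{range} is violated, this assertion is false, even for $N=1$.

\smallskip\noindent
\emph{2.} For some sparse collection $\cQ$,
\begin{equation}\label{main2}
\int_{\R^d}\M_{\vec p,r}\vec\ff\dd x\lesssim\Lambda^{\cQ}_{\vec p}(\vec F).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{CDO}, both parts are stated for $p_j\geq1$, and part 1 is stated for
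$q_j=p_j+\eps$ with any $\eps>0$, without \eqref{range}. That condition is automatic
for $m\leq2$. For $m\geq3$ the unrestricted statement is false, for instance when
$\vec p=(1,1,1)$ and $\eps<1$; see Section \ref{sharp:sec}. Theorem \ref{main:th}
therefore contains every case of \cite[Theorem 2]{CDO} that is true. The correction
does not affect Theorem \ref{ext:th}.
\end{remark}

\begin{remark}
The proof of \eqref{main2} in \cite{CDO} iterates a Whitney decomposition of the
level sets of truncated vector-valued maximal functions. The simplest earlier
argument we know is that of Lorist and Nieraeth \cite[Section 3]{LoN}. It extends to
several functions the lattice-valued stopping condition used by H\"anninen and Lorist
\cite{HL}; for $m=1$ see also Cruz-Uribe, Martell and P\'erez \cite[Section 8]{CMP}.
In \cite{CDO,HL,LoN} one stops where the vector-valued maximal function itself is
large. Sparseness then requires its weak-type endpoint bound, which is in turn derived
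from a strong-type bound by a Calder\'on--Zygmund decomposition
\cite[Appendix A]{HL}.

Here this chain of results is replaced by the single computation in Lemma
\ref{cut:lemma}, and the stopping cubes are the ordinary principal cubes of
Muckenhoupt and Wheeden \cite{MW}. For $r\geq1$, the range in which $\M_{\vec p,r}$
is defined in \cite{CDO}, our proof of \eqref{main2} invokes no maximal inequality.
The rest of Theorem \ref{main:th} invokes only the scalar Hardy--Littlewood theorem.
The arguments of \cite{HL,LoN} also give pointwise bounds and cover more general
lattices, which we do not pursue.
\end{remark}

\subsection{From the maximal function to sequences of operators}\label{ext:sec}
We repeat the deduction of Theorem \ref{ext:th} given in \cite{CDO}. By the hypothesis
and \eqref{trivial}, the sum to be estimated is at most
\[
2\sum_{k=1}^N\int_{\R^d}\M_{\vec p}(f^1_k,\ldots,f^m_k)\dd x
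=2\int_{\R^d}\M_{\vec p,1}\vec\ff\dd x,
\]
and \eqref{main2} applies. \qed

\section{Proof of Theorem \ref{main:th}}

We use dyadic lattices in the sense of Lerner and Nazarov: a lattice contains the
dyadic children of each of its cubes, any two of its cubes have a common ancestor in
it, and every compact set lies in one of its cubes. By the three lattice theorem
\cite[Theorem 3.1]{LeN}, there are $3^d$ lattices such that every cube $Q$ lies in a
cube of one of them of sidelength at most $6\ell(Q)$. Summing over these lattices,
\begin{equation}\label{three}
\M_{\vec p,r}\vec\ff\lesssim\sum_{\cD}\M^{\cD}_{\vec p,r}\vec\ff.
\end{equation}

\subsection{Cutting at a multiple of the norm}
Wiener's proof of the scalar maximal theorem \cite{W} discards the part of $f$ below
the height $t$. The idea of this note is to run the same argument on each component
$f_k$ with the variable height $t\|\ff(x)\|_{\ell^r}$. The resulting bounds add up in
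$k$ to an $L^1$ norm.

\begin{lemma}\label{cut:lemma}
Let $0<p<s\leq\infty$, $\ff\in L^p_{\mathrm{loc}}(\R^d;\mathbb C^N)$,
$F=\|\ff\|_{\ell^s}$ and $K\geq1$. Let $\cT$ be a collection of dyadic subcubes of a
cube $P$, and let $\mu$ be a Borel measure, such that
\begin{equation}\label{good}
\av{F}_{p,Q}^p\leq K\av{F}_{p,P}^p,\qquad \mu(Q)\leq K\frac{|Q|}{|P|}
\qquad\text{for all }Q\in\cT.
\end{equation}
Then $\|\M^{\cT}_{p,s}\ff\|_{L^s(\mu)}\lesssim K^{1/p}\av{F}_{p,P}$.
\end{lemma}

\begin{proof}
The claim is immediate if $s=\infty$ or $\av{F}_{p,P}=0$. Otherwise, replacing $f_k$
by $|f_k|^p$ and $s$ by $s/p$, we may assume $p=1<s<\infty$ and $f_k\geq0$. Normalize
$K\av{F}_{1,P}=1$, so that $\int_QF\leq|Q|$ for $Q\in\cT$. If $Q\in\cT$ and
$\av{f_k}_{1,Q}>2t>0$, then
\[
\int_{Q\cap\{f_k>tF\}}f_k\geq\int_Qf_k-t\int_QF\geq t|Q|\geq\frac{t|P|}{K}\,\mu(Q).
\]
Summing over the maximal such cubes gives
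\[
\mu\big(\{\M_1^{\cT}f_k>2t\}\big)\leq\frac{K}{t|P|}\int_{P\cap\{f_k>tF\}}f_k .
\]
Multiply by $2^ss\,t^{s-1}$, integrate over $t>0$ and sum in $k$. With the convention
$0/0=0$, and since $\sum_kf_k^s=F^s$, we obtain
\[
\int(\M^{\cT}_{1,s}\ff)^s\dd\mu
\leq\frac{2^ss}{s-1}\,\frac K{|P|}\int_P\sum_{k=1}^Nf_k\Big(\frac{f_k}F\Big)^{s-1}
=\frac{2^ss}{s-1}\,K\av{F}_{1,P}=\frac{2^ss}{s-1}.\qedhere
\]
\end{proof}

\subsection{Principal cubes}
The usual stopping construction splits a lattice into collections satisfying
\eqref{good}. For \eqref{main2} with $r\geq1$, the measure $\mu_P$ below will simply
be normalized Lebesgue measure on $P$.

\begin{lemma}\label{stop:lemma}
Let $\cD$ be a dyadic lattice, and let a Borel probability measure $\mu_P$ on $P$ be
given for each $P\in\cD$. There are a sparse $\cQ\subset\cD$ and a partition
$\cD=\bigcup_{P\in\cQ}\cT(P)$ such that each $\cT(P)$ consists of subcubes of $P$ and
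\begin{equation}\label{local}
\big\|\M^{\cT(P)}_{\vec p,r}\vec\ff\big\|_{L^r(\mu_P)}
\lesssim\prod_{j=1}^m\av{F^j}_{p_j,P}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K=2^{d+2}(m+1)$. Call a dyadic cube $Q\subset P$ \emph{heavy for $P$} if
\[
\mu_P(Q)+\sum_{j=1}^m\frac{\int_Q(F^j)^{p_j}}{\int_P(F^j)^{p_j}}>K\frac{|Q|}{|P|},
\]
where again $0/0=0$. The left side is a measure of mass at most $m+1$ evaluated at
$Q$. Hence disjoint cubes that are heavy for $P$ have total volume at most
$2^{-d-2}|P|$. In particular, neither $P$ nor its children are heavy for $P$.

Fix $R_0\in\cD$ and let $R_{n+1}$ be the grandparent of $R_n$, so that every cube of
$\cD$ lies in some $R_n$. Put all the $R_n$ in $\cQ$. Working downwards from them, put
any other cube in $\cQ$ exactly when it is heavy for the smallest member of $\cQ$
strictly containing it. The maximal members of $\cQ$ strictly inside $P\in\cQ$ are
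then heavy for $P$, with the one exception of $R_n$ when $P=R_{n+1}$. So they occupy
at most the fraction $2^{-d-2}+4^{-d}<\frac12$ of $P$. Taking $E_P$ to be the rest of
$P$ shows that $\cQ$ is sparse.

Let $\cT(P)$ consist of the cubes for which $P$ is the smallest member of $\cQ$
containing them. None of these is heavy for $P$, so \eqref{good} holds on $\cT(P)$
with $(F,p,\mu)=(F^j,p_j,\mu_P)$. By H\"older's inequality in $\ell^r$ and in
$L^r(\mu_P)$, and then Lemma \ref{cut:lemma},
\[
\big\|\M^{\cT(P)}_{\vec p,r}\vec\ff\big\|_{L^r(\mu_P)}
\leq\prod_{j=1}^m\big\|\M^{\cT(P)}_{p_j,r_j}\ff^j\big\|_{L^{r_j}(\mu_P)}
\lesssim\prod_{j=1}^m\av{F^j}_{p_j,P}.\qedhere
\]
\end{proof}

\subsection{Proof of (\ref{main2})}
Let $r\geq1$, and apply Lemma \ref{stop:lemma} with
$\mathrm d\mu_P=|P|^{-1}\one_P\dd x$. By the triangle inequality in $\ell^r$ and
$\|\cdot\|_{L^1(\mu_P)}\leq\|\cdot\|_{L^r(\mu_P)}$,
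\[
\int_{\R^d}\M^{\cD}_{\vec p,r}\vec\ff\dd x
\leq\sum_{P\in\cQ}\int_P\M^{\cT(P)}_{\vec p,r}\vec\ff\dd x
\lesssim\sum_{P\in\cQ}|P|\prod_{j=1}^m\av{F^j}_{p_j,P}.
\]
Use \eqref{three}, and among the $3^d$ sparse collections keep one with the largest
sum. This proves \eqref{main2} for $r\geq1$, and with it Theorem \ref{ext:th}.

The case $N=1$, $r_1=\cdots=r_m=\infty$ of what we have just proved reads
\begin{equation}\label{scalar}
\int_{\R^d}\M_{\vec p}\vec F\dd x\lesssim\Lambda^{\cQ}_{\vec p}(\vec F)
\qquad\text{for some sparse }\cQ.
\end{equation}
For $r<1$ we add the customary duality argument for sparse operators. Let $w>0$ have
norm one in $L^{1/(1-r)}(\R^d)$, and apply Lemma \ref{stop:lemma} with $\mu_P$
proportional to $w\one_P\dd x$. Then
\[
\begin{split}
\int_{\R^d}(\M^{\cD}_{\vec p,r}\vec\ff)^rw
&\leq\sum_{P\in\cQ}\int_P(\M^{\cT(P)}_{\vec p,r}\vec\ff)^rw
\lesssim\sum_{P\in\cQ}|P|\av{w}_{1,P}\prod_{j=1}^m\av{F^j}_{p_j,P}^r\\
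&\leq2\int_{\R^d}(\M_{\vec p}\vec F)^r\,\M_1w
\lesssim\|\M_{\vec p}\vec F\|_1^r,
\end{split}
\]
the last step by H\"older's inequality and the Hardy--Littlewood theorem. The supremum
over $w$ gives $\|\M^{\cD}_{\vec p,r}\vec\ff\|_1\lesssim\|\M_{\vec p}\vec F\|_1$, and
we conclude by \eqref{three} and \eqref{scalar}. \qed

\subsection{Proof of (\ref{main1})}
We may assume that no $F^j$ vanishes almost everywhere, since otherwise the left side
is zero. We may then assume $F^j\in L^{q_j}_{\mathrm{loc}}$, since otherwise one large
cube makes the right side infinite.

Note first that \eqref{main2} contains the strong-type Fefferman--Stein inequality.
Indeed, let $p<s\leq\infty$, $p<q<\infty$ and $F=\|\ff\|_{\ell^s}$. Apply
\eqref{main2} and \eqref{trivial} to the single sequence $(|f_k|^q)_k$, with exponents
$p/q<s/q$, and then use the Hardy--Littlewood theorem:
\[
\int_{\R^d}(\M_{p,s}\ff)^q\lesssim\int_{\R^d}(\M_pF)^q\lesssim\int_{\R^d}F^q.
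\]
Together with H\"older's inequality, which \eqref{range} permits, this shows that for
every cube $P$
\begin{equation}\label{weight}
w^i_P:=\prod_{j\neq i}\M_{p_j,r_j}(\ff^j\one_{3P})
\qquad\text{satisfies}\qquad
\av{w^i_P}_{1,P}\lesssim\prod_{j\neq i}\av{F^j}_{q_j,3P}.
\end{equation}

By \eqref{three}, it suffices to treat the case where the $i$-th maximal function in
\eqref{main1} is taken over a lattice $\cD_i$. Apply Lemma \ref{stop:lemma} on $\cD_i$
to the single function $\ff^i$, with $\mu_P$ proportional to $w^i_P\one_P\dd x$ (and
arbitrary if this measure is zero). Call the resulting collections $\cQ_i$ and
$\cT_i(P)$. Since $r_i\geq1$, estimates \eqref{local} and \eqref{weight} give
\begin{equation}\label{piece}
\int_Pw^i_P\,\M^{\cT_i(P)}_{p_i,r_i}\ff^i
\lesssim\av{F^i}_{p_i,P}\int_Pw^i_P
\lesssim|P|\prod_{j=1}^m\av{F^j}_{q_j,3P}
\leq2\int_{E_P}\M_{\vec q}\vec F
\end{equation}
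for $P\in\cQ_i$. We claim that, pointwise,
\begin{equation}\label{tele}
\prod_{j=1}^m\M^{\cD_j}_{p_j,r_j}\ff^j
\leq\sum_{i=1}^m\sum_{P\in\cQ_i}w^i_P\,\M^{\cT_i(P)}_{p_i,r_i}\ff^i.
\end{equation}
To see this, take finitely many pairs $(i,P)$ with $P\in\cQ_i$, listed in order of
nondecreasing $\ell(P)$. Start with the product of $m$ maximal functions over empty
collections, which is zero. At step $(i,P)$, add the cubes of $\cT_i(P)$ to the
collection of the $i$-th factor. That factor grows by at most
$\M^{\cT_i(P)}_{p_i,r_i}\ff^i$, which vanishes off $P$. The cubes present in the other
factors have sidelength at most $\ell(P)$, so those meeting $P$ lie in $3P$. Hence on
$P$ the product of the other factors is at most $w^i_P$. Adding up the steps and
exhausting all pairs proves \eqref{tele}.

By \eqref{tele}, \eqref{piece} and the disjointness of the sets $E_P$, $P\in\cQ_i$,
the left side of \eqref{main1} is bounded by a constant times
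$\int\M_{\vec q}\vec F$. It remains to apply \eqref{scalar} with $\vec q$ in place of
$\vec p$. \qed

\section{Necessity of the restriction on the exponents}\label{sharp:sec}

We prove the last assertion in part 1 of Theorem \ref{main:th}. Suppose that
$\beta:=\sum_{j\neq i}1/q_j>1$ for some $i$. Take $N=1$, $0<\delta<1$ and
\[
\ff^i=F^i=\one_{[2,3)^d},\qquad \ff^j=F^j=\one_{[0,\delta)^d}\quad(j\neq i).
\]
On $[0,\delta)^d$ we have $\M_{p_i}F^i\geq3^{-d}$ and $\M_{p_j}F^j=1$ for $j\neq i$.
The left side of \eqref{main1} is therefore at least $3^{-d}\delta^d$.

On the other hand, let $Q\ni x$ be a cube on which no average vanishes. It meets both
supports, so $\ell(Q)\gtrsim1+|x|$ and
\[
\prod_{j=1}^m\av{F^j}_{q_j,Q}\leq\Big(\frac{\delta^d}{|Q|}\Big)^{\beta}
\lesssim\frac{\delta^{d\beta}}{(1+|x|)^{d\beta}}.
\]
The last function is integrable, so \eqref{trivial} gives
$\Lambda^{\cQ}_{\vec q}(\vec F)\lesssim\delta^{d\beta}$ for every sparse $\cQ$.
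Thus \eqref{main1} would imply $\delta^d\lesssim\delta^{d\beta}$, which fails as
$\delta\to0$. \qed

\begin{remark}
Consequently, \eqref{main1} with $q_j=p_j+\eps$ holds for all $\eps>0$ if and only if
$\sum_{j\neq i}1/p_j\leq1$ for every $i$. The restriction is missed in the
verification of \cite[(2.10)]{CDO}. There an $L^1$ bound is applied to each of up to
$m-1$ factors under one integral, which is legitimate only when there is at most one
such factor.
\end{remark}

\end{document}
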